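\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Wr}{W_{\rm red}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Flat directions in the D2--D2--D2--D6 quiver

\vspace{0.1in}

and the zero angular momentum conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.15in}

{\small
\begin{center} {\sc abstract} \end{center}
{\leftskip=50pt \rightskip=50pt
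\noindent The supersymmetric vacua of four stacks of D-branes on a six-torus are the critical points of a superpotential on a moduli space of quiver representations. Chowdhury, Garavuso, Mondal and Sen conjectured that these vacua are isolated for generic couplings; this is the form taken in this model by their strong zero angular momentum conjecture for black hole microstates. This paper shows that they need not be isolated. For generic couplings and all $a,b\geq1$, the space of vacua has a one-dimensional component for charges $(2a,2b,1,1)$ and a three-dimensional component for charges $(2a,2b,1,2)$. Such components also occur with all four charges arbitrarily large. They consist of fixed points of an involution which reverses the sign of the superpotential, and they survive small deformations respecting this symmetry.
\par}}

\section*{Introduction}

The subject of this paper is a quiver with superpotential introduced by Chowdhury, Garavuso, Mondal and Sen~\cite{cgms1,cgms2}. It describes three stacks of D2-branes and one stack of D6-branes on a six-torus, which together form a $\frac18$-BPS black hole. The sizes $N=(N_1,N_2,N_3,N_4)$ of the stacks give the dimension vector, and the background fields enter through six complex couplings~$c$. The classical supersymmetric vacua, taken up to gauge transformations and translations, form a scheme $\M_{N,c}$. For $N=(1,1,1,n)$, string duality~\cite{ssy} predicts the number $\Omega_n$ of microstates to be given by
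\[
\sum_{n\geq0}\Omega_nq^n=2\sum_{r\geq0}q^{r(r+1)}\prod_{m\geq1}(1-q^m)^{-6}=2+12q+56q^2+208q^3+\cdots.
\]

Angular momentum is expected to act on the microstates as the Lefschetz $SU(2)$ acts on the cohomology of $\M_{N,c}$. The strong zero angular momentum conjecture of~\cite{cgms2} says that at a generic background every microstate is a singlet. Its authors translate this, for the four-stack system, into the statement that $\M_{N,c}$ \emph{is a finite set for generic~$c$}.

The evidence comes from the charges $(1,1,1,n)$. Computer calculations found $\Omega_n$ isolated vacua for $n\leq3$ in~\cite{cgms1,cgms2}, and for $n\leq6$ in work of Chowdhury--Maji~\cite{cm1,cm2}. Shi--Turiaci~\cite{st} recently obtained this count for all~$n$, and left other charges for future work. It is natural to ask what happens when more than one stack is non-abelian.

The answer is that the conjecture fails. For generic~$c$, the space $\M_{N,c}$ has a generically smooth component
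\begin{itemize}
\item of dimension $1$ if $N=(2a,2b,1,1)$, and of dimension $3$ if $N=(2a,2b,1,2)$, for all $a,b\geq1$ (Theorem~\ref{th_small});
\item of dimension $1$ or $3$ if $N$ is primitive, $N_3,N_4$ are not both even, and $N_1,N_2$ are even and large compared to $N_3,N_4$ (Theorem~\ref{th_large}).
\end{itemize}
Thus the failure persists for arbitrarily large black holes. Its source is that the superpotential is an odd function of the fields. The equations for a vacuum are as many as the unknowns. For a vacuum which is gauge equivalent to its negative, the unknowns can outnumber the equations. Most of the work lies in proving that such symmetric vacua exist.

Section~\ref{chap_vac} presents $\M_{N,c}$ as a critical locus in a smooth variety and counts parameters at a symmetric point. Section~\ref{chap_constr} constructs symmetric vacua, by reducing the equations to the equilibrium problem for a system of particles. An explicit solution for $N=(2,2,1,1)$, which already disproves the conjecture, is given in~\S\ref{sec_ex}. The two theorems are proved in~\S\ref{sec_small} and~\S\ref{sec_large}. Section~\ref{chap_cons} discusses corrections to the superpotential, and the questions which remain open.

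\section{Vacua of the four-stack quiver}\label{chap_vac}

\subsection{The quiver and its superpotential}

Let $N_1,\dots,N_4$ be positive integers. Throughout, $N$ is assumed \emph{primitive}: $\gcd(N_1,\dots,N_4)=1$. Put $V_k=\C^{N_k}$. For every ordered pair of vertices $k\neq l$, the quiver has a loop $x_{kl}\in{\rm End}(V_k)$ and an arrow $z_{kl}\colon V_l\to V_k$. On the space~$R$ of such representations, consider the function
\begin{equation}\label{eq_W}
\begin{split}
W={}&\sum_{k\neq l}\Tr x_{kl}(z_{kl}z_{lk}-c_{kl}N_l)+\sum_{(klm)}g_{klm}\Tr z_{kl}z_{lm}z_{mk}\\
&+g_1\Tr x_{12}[x_{13},x_{14}]+g_2\Tr x_{21}[x_{23},x_{24}]\\
&+g_3\Tr x_{34}[x_{31},x_{32}]+g_4\Tr x_{43}[x_{41},x_{42}].
\end{split}
\end{equation}
The second sum is over the eight cyclically ordered triples of distinct vertices. The \emph{couplings} $c_{kl}=c_{lk}$ form a point $c\in(\C^*)^6$; ``generic'' refers to a non-empty Zariski open set of these. The twelve constants~$g$ are arbitrary non-zero complex numbers, fixed once and for all. So the results do not depend on sign conventions, and remain true if the vertices are permuted.

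The physical superpotential for general~$N$ is written out in~\cite[Section~2]{cm1}. It is $\sqrt2\,W$, where $z_{kl}=Z^{(kl)}$, $c_{kl}=-c^{(kl)}$, and for $k,l\leq3$
\[
x_{kl}=\sum_m\epsilon^{klm}\Phi^{(k)}_m,\qquad x_{k4}=\Phi^{(k)}_k,\qquad x_{4k}=-\Phi^{(4)}_k .
\]
Its constants are $g_1=g_2=g_3=g_{134}=-1$, all others being $+1$.

\subsection{The moduli space}

The function $W$ is invariant under change of basis, and under the six shifts $(x_{kl},x_{lk})\mapsto(x_{kl}+\xi,\,x_{lk}-\xi)$ by scalars. These generate the group $G=\bigl(\prod_k{\rm GL}(V_k)\bigr)/\C^*\times\C^6$. The following trace argument appears for $N=(1,1,1,n)$ in~\cite[Section~2.3]{st}.

\begin{lemma}\label{lem_simple} Every critical point of~$W$ is a simple representation.
\end{lemma}
\begin{proof} At a critical point, $z_{kl}z_{lk}-c_{kl}N_l$ is a multiple of a commutator of loops. Take traces on a subrepresentation of dimension vector~$N'$. Since $z_{kl}z_{lk}$ and $z_{lk}z_{kl}$ have equal traces, $c_{kl}N_lN'_k=c_{kl}N_kN'_l$. So $N'$ is proportional to the primitive vector~$N$, and equals $0$ or~$N$.
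\end{proof}

The group $G$ acts freely on the simple representations, with smooth geometric quotient~$\cN$; see~\cite{king}. As in Szendr\H oi's construction for framed modules~\cite[Theorem~1.3.1]{sz}, the trace function~$W$ descends to the quotient, and the moduli space is its critical scheme
\[ \M_{N,c}=\{dW=0\}\subset\cN. \]
A simple representation is stable for every stability parameter. Hence this is the space of solutions of the F-term and D-term equations, whatever the Fayet--Iliopoulos parameters; compare~\cite[Section~2.3]{st}.

\subsection{Critical points of odd functions}

Let $Z$ be a complex manifold with a holomorphic involution~$\iota$, and let $f$ be a holomorphic function which is \emph{odd}: $f\circ\iota=-f$. At a fixed point, the tangent space splits into eigenspaces $T^+\oplus T^-$. Call $\dim T^+-\dim T^-$ the \emph{excess} of the point.

Choose local coordinates with $\iota(x,y)=(x,-y)$. Since $f(x,0)=0$, the fixed critical points are the zeros of the normal derivative
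\[ \nabla f\colon x\mapsto\partial_yf(x,0). \]
Call a critical point \emph{regular} if it is fixed and $\nabla f$ is a submersion there. At a fixed critical point the Hessian vanishes on $T^+$ and on $T^-$, and pairs them through the derivative of~$\nabla f$. So the point is regular exactly when the kernel of the Hessian lies in~$T^+$. Equivalently, $\iota$ acts trivially on the Zariski tangent space of the critical scheme. In particular, regularity depends only on that scheme and its involution.

The following count is familiar from the study of discrete R-symmetries~\cite{kappl,sun}.

\begin{lemma}\label{lem_reg} At a regular critical point, the critical scheme is smooth, of dimension equal to the excess. A small deformation of~$f$ through odd functions has a regular critical point nearby.
\end{lemma}
\begin{proof} The zeros of $\nabla f$ form a manifold whose dimension is the excess. This manifold lies in the critical scheme and has the same tangent space. The last statement follows from the implicit function theorem.
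\end{proof}

Critical points will be constructed one scale at a time.

\begin{lemma}\label{lem_scales} Let $f_\eps$ be a holomorphic family of functions near a point $p^0$ of $Z_0\times\dots\times Z_r$, of the form
\[ f_\eps=\sum_{i=0}^r\eps^{k_i}f_i(p_0,\dots,p_i)+O(\eps^{k_r+1}),\qquad 0=k_0<\dots<k_r. \]
\begin{enumerate}
\item Suppose each $p^0_i$ is a non-degenerate critical point of $f_i(p^0_0,\dots,p^0_{i-1},\,\cdot\,)$. Then for small $\eps\neq0$, the function $f_\eps$ has a non-degenerate critical point tending to~$p^0$.
\item If the $Z_i$ carry involutions and $f_\eps$ is odd, the same holds with ``regular'' in place of ``non-degenerate''.
\end{enumerate}
\end{lemma}
\begin{proof} The equations $\eps^{-k_i}\partial_{p_i}f_\eps=0$ are holomorphic at $\eps=0$, where they read $\partial_{p_i}f_i=0$. Their Jacobian at $p^0$ is block triangular with invertible diagonal blocks, so the implicit function theorem gives~(1). For~(2), apply the same argument to the normal derivatives on the fixed locus; the diagonal blocks are now surjective.
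\end{proof}

\subsection{Symmetric vacua}

Every term of~\eqref{eq_W} is linear or cubic. So multiplication by $-1$ on~$R$ induces an involution $\iota$ of~$\cN$ for which $W$ is odd, for all values of the couplings.

Represent a fixed point by some $E\in R$ with $\Tr x_{kl}=0$ for $k<l$. There is then an isomorphism $\phi=(\phi_k)$ from $E$ to $-E$. As $E$ is simple, $\phi$ can be scaled so that $\phi^2=1$. The integers $d_k=\Tr\phi_k$ satisfy $d_k\equiv N_k\pmod 2$.

\begin{proposition}\label{prop_excess} The excess of this fixed point is
\[ 7-3\sum_kd_k^2-\Bigl(\sum_kd_k\Bigr)^2. \]
\end{proposition}
\begin{proof} The excess is the trace of $\iota$ on $T_E\cN=R/{\rm Lie}(G)$. On~$R$, the involution is minus conjugation by~$\phi$, with trace $-3\sum d_k^2-\sum_{k\neq l}d_kd_l$. On ${\rm Lie}(G)$, it is conjugation by $\phi$ on the first factor and $-1$ on the shifts, with trace $(\sum d_k^2-1)-6$. Take the difference.
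\end{proof}

\begin{corollary}\label{cor_gen} Suppose that $W$ has a regular critical point on~$\cN$ for one value of~$c$. Then for generic~$c$, the space $\M_{N,c}$ has a generically smooth component of positive dimension. Either exactly two $N_k$ are odd and this dimension is~$1$, or exactly one is odd and it is~$3$.
\end{corollary}
\begin{proof} The set of $c$ admitting a regular critical point is constructible. By Lemma~\ref{lem_reg} it is open in the classical topology, so it contains a non-empty Zariski open set. At a regular point the excess is non-negative, and $d\neq0$ since $N$ is primitive. Up to order and sign, Proposition~\ref{prop_excess} leaves only $d=(1,-1,0,0)$, with excess~$1$, and $d=(1,0,0,0)$, with excess~$3$.
\end{proof}

\section{Construction of flat directions}\label{chap_constr}

In this section $N_1=2M_1$ and $N_2=2M_2$ are even, $N_3$ is odd, and $c_{34}=1$. By Corollary~\ref{cor_gen}, the task is to find one regular critical point, for any convenient values of the other couplings.

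\subsection{Reduction to a system of particles}\label{sec_red}

The method is the standard passage from matrices to Calogero--Moser particles~\cite{wilson}. It was applied to the charges $(1,1,1,n)$ in~\cite{ch}.

Index the bases of $V_3$ and $V_4$ by sets $I$ and $J$ of the form $\{\pm1,\dots,\pm r\}$, with $0$ added when the dimension is odd. Define a spanning tree $T\subset I\times J$ of the complete bipartite graph as follows.
\begin{itemize}
\item If $N_4$ is odd, $T$ consists of all edges $(i,0)$ and all edges $(0,j)$.
\item If $N_4$ is even, $T$ consists of all edges $(0,j)$ and the edges $(i,\sgn i)$ with $i\neq0$.
\end{itemize}
Call the basis vectors of $V_1$ and $V_2$ \emph{particles}, of \emph{type} $1$ and~$2$. Restrict to representations in which
\[ x_{12}=\diag(\lambda_a),\qquad x_{21}=-\diag(\lambda_b), \]
with all $N_1+N_2$ \emph{positions} $\lambda$ distinct, in which $x_{31}$ and $x_{41}$ are each diagonal with distinct entries, and in which $(z_{34})_{ij}=1$ for $ij\in T$. Use four of the shifts to make $x_{31},x_{32},x_{41},x_{42}$ traceless.

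The matrices $x_{34},x_{43}$, taken modulo their shift, are Lagrange multipliers for
\begin{equation}\label{eq_mom}
z_{34}z_{43}+g_3[x_{31},x_{32}]=N_4,\qquad z_{43}z_{34}+g_4[x_{41},x_{42}]=N_3 .
\end{equation}
Write $z_{ij}=(z_{34})_{ij}$, $\tilde z_{ij}=(z_{43})_{ji}$ and $y_{ij}=z_{ij}\tilde z_{ij}$. The off-diagonal part of~\eqref{eq_mom} determines the off-diagonal entries of $x_{32}$ and $x_{42}$. The diagonal part,
\begin{equation}\label{eq_flow}
\sum_jy_{ij}=N_4,\qquad\sum_iy_{ij}=N_3,
\end{equation}
determines the $y_{ij}$ on~$T$ as affine functions of the others. So the solutions, called \emph{backgrounds}, are cut out transversally and form a manifold~$Y$. Its coordinates are $(z_{ij},\tilde z_{ij})_{ij\notin T}$ and the diagonals of $x_{31},x_{32},x_{41},x_{42}$.

For a particle $a$ of type~$k$ and $l\in\{3,4\}$, let $v_a^l$ be the $a$-th column of $z_{lk}$, let $w_a^l$ be the $a$-th row of $z_{kl}$, and let $\xi_a^l=(x_{kl})_{aa}$. Assume $v_a^3\neq0$. The tuple $\sigma_a=(v_a,w_a,\xi_a)$, taken up to $(v,w)\sim(sv,s^{-1}w)$, is the \emph{state} of the particle. States form a manifold~$\cS$. Once the positions are taken up to translation, all continuous symmetries have been used. The remaining variables therefore give an \'etale chart on~$\cN$ wherever the representation is simple, and by Lemma~\ref{lem_simple} this includes every critical point.

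The entries of $z_{12},z_{21}$, and the off-diagonal entries of $x_{k3},x_{k4}$ for $k=1,2$, come in pairs $(q,q')$. Each pair enters $W$ as $mqq'+\ell q+\ell'q'$, where $m$ is a non-zero multiple of some $\lambda_a-\lambda_b$. Eliminating it leaves $-\ell\ell'/m$. The result is the function
\begin{equation}\label{eq_red}
\Wr=\sum_aU_{k(a)}(\sigma_a;\Gamma)+\sum_{\{a,b\}}\frac{K(\sigma_a,\sigma_b)}{\lambda_a-\lambda_b}+c_{12}\sum_ae_{k(a)}\lambda_a
\end{equation}
of a background $\Gamma\in Y$, the states and the positions. Here $k(a)$ is the type of~$a$, and $(e_1,e_2)=(-2M_2,2M_1)$. With $m_{kl}=c_{kl}N_l$,
\[
U_k=\sum_{l=3,4}\bigl(w^l(x_{lk}+\xi^l)v^l-m_{kl}\xi^l\bigr)+g_{k34}\,w^3z_{34}v^4+g_{k43}\,w^4z_{43}v^3 .
\]
The interaction $K$ is antisymmetric. In terms of $\br{ab}_l=w^l_av^l_b$, it is
\[ K(\sigma_a,\sigma_b)=(-1)^{k-1}g_k^{-1}\bigl(\br{ab}_3\br{ba}_4-\br{ba}_3\br{ab}_4\bigr) \]
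if both particles have type~$k$, and
\[ K(\sigma_a,\sigma_b)=-\bigl(g_{123}\br{ba}_3+g_{124}\br{ba}_4\bigr)\bigl(g_{213}\br{ab}_3+g_{214}\br{ab}_4\bigr) \]
if $a$ has type $1$ and $b$ has type~$2$. Note that $Y$, $U_k$ and $K$ do not depend on $M_1$, $M_2$ or~$c_{12}$.

Pair off the particles of each type, $a\leftrightarrow\bar a$. Lift $\iota$ to the chart by following $-1$ with a change of basis: the permutation $a\mapsto\bar a$ on $V_1\oplus V_2$, the permutation $i\mapsto-i$ on~$V_3$, and minus the permutation $j\mapsto-j$ on~$V_4$. On~$Y$, this exchanges $(z_{ij},\tilde z_{ij})$ with $(z_{-i,-j},\tilde z_{-i,-j})$, and sends each diagonal $(A_i)$ to $(-A_{-i})$. On particles it takes the form $(\sigma_a,\lambda_a)\mapsto(\iota\sigma_{\bar a},-\lambda_{\bar a})$, for an involution $\iota$ of~$\cS$ satisfying
\[ U_k(\iota\sigma;\iota\Gamma)=-U_k(\sigma;\Gamma),\qquad K(\iota\sigma,\iota\sigma')=K(\sigma,\sigma'). \]
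The eliminations change neither the critical scheme nor its involution. Hence \emph{a regular critical point of $\Wr$ gives one of~$W$ on~$\cN$.}

\subsection{The smallest example}\label{sec_ex}

Take $N=(2,2,1,1)$, the physical constants~$g$, and all couplings except $c_{12}$ equal to~$1$. Then $Y$ is a point. The $\xi_a^l$ are Lagrange multipliers for $w_a^lv_a^l=1$, which leaves one coordinate $s_a=w_a^3v_a^4$ for each state. One finds $U_1=-s+s^{-1}$, $U_2=s+s^{-1}$, and
\[
K(\sigma_a,\sigma_b)=\begin{cases}(-1)^k(s_a/s_b-s_b/s_a)&\text{for types }(k,k),\\ -(2+s_a/s_b+s_b/s_a)&\text{for types }(1,2).\end{cases}
\]
At a fixed point, the particles of type $1$ are at $\pm(\lambda,s)$ and those of type $2$ are at $\pm(\mu,t)$. The vanishing of the normal derivative gives three equations in four unknowns:
\begin{align*}
s+\frac1s&=\frac1\lambda-\frac{2\mu}{\lambda^2-\mu^2}\Bigl(\frac st-\frac ts\Bigr),\\
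t-\frac1t&=\frac1\mu-\frac{2\lambda}{\lambda^2-\mu^2}\Bigl(\frac st-\frac ts\Bigr),\\
2c_{12}&=\frac{2+s/t+t/s}{(\lambda-\mu)^2}+\frac{2-s/t-t/s}{(\lambda+\mu)^2}.
\end{align*}
For $c_{12}=225/8$ they have the solution $s=t=2$, $\lambda=2/5$, $\mu=2/3$. Near it, the first two equations can be solved for $\lambda$ and~$\mu$ by the implicit function theorem. Along $s=t$ the third then reads $2c_{12}=(s^4-1)^2/s^2$, and the right side has non-zero derivative at $s=2$. So the point is regular. By Corollary~\ref{cor_gen}, the space $\M_{(2,2,1,1),c}$ contains a curve for generic~$c$.

\subsection{Clusters of particles}\label{sec_cl}

In general, take $c_{12}$ small. The particles then move far apart, and each state settles near a critical point of~$U_k$. Particles with the same limiting state can gather in clusters, whose shape is Calogero's equilibrium configuration~\cite{cal}. Clusters governed by Calogero--Moser equations also underlie the count of~\cite{st}, in a different limit.

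Let $\Gamma_0\in Y$ be fixed by~$\iota$. Let $\sigma$ be a non-degenerate critical point of $U_k(\,\cdot\,;\Gamma_0)$, with Hessian~$Q$. Let $\theta$ be the differential at $\sigma$ of $K(\,\cdot\,,\sigma)$, both arguments having type~$k$. Call $\sigma$ a \emph{branch} of type~$k$ if
\[ \gamma=Q^{-1}(\theta,\theta)\neq0. \]
A branch $\alpha$ continues to a critical point $\sigma_\alpha(\Gamma)$ for $\Gamma$ near~$\Gamma_0$, with critical value $h_\alpha(\Gamma)$. Write $K_{\alpha\beta}=K(\sigma_\alpha,\sigma_\beta)$, and $e_\alpha=e_k$ if $\alpha$ has type~$k$. The \emph{mirror} of $\alpha$ is the branch $\iota\sigma_\alpha(\iota\Gamma)$, with critical value $-h_\alpha\circ\iota$.

A \emph{cluster} $C$ consists of a branch, a \emph{weight} $n_C\in\C^*$ and a position $\Lambda_C$. A subscript $C$ on $h$, $K$ or $e$ refers to its branch. To finitely many clusters at distinct positions, with $\sum e_Cn_C=0$, attach the functions
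\[
H=\sum_Cn_C\,(h_C-h_C\circ\iota),\qquad F=\sum_{\{C,C'\}}\frac{n_Cn_{C'}K_{CC'}}{\Lambda_C-\Lambda_{C'}}+\sum_Ce_Cn_C\Lambda_C .
\]
Say that the clusters form an \emph{equilibrium} at~$\Gamma_0$ if, for $\Gamma=\Gamma_0$, their positions are a non-degenerate critical point of~$F$ modulo translation, and $\partial^2F/\partial\Lambda_C^2\neq0$ there for every~$C$.

\begin{proposition}\label{prop_glue} Suppose given an equilibrium at $\Gamma_0$ with positive integer weights, those of type $k$ adding up to~$M_k$. Suppose that $\Gamma_0$ is a regular critical point of~$H$. Then $\Wr$ has a regular critical point for all small $c_{12}\neq0$.
\end{proposition}
\begin{proof} First double the configuration. For each $C$ add a cluster $\bar C$ of the same weight on the mirror branch, and let $\hat F$ be the analogue of $F$ for the doubled set. Substitute $\Lambda_C=L+\Lambda'_C$ and $\Lambda_{\bar C}=-L+\Lambda''_C$. At $\Gamma_0$,
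\[ \hat F=F(\Lambda')+F(\Lambda'')+O(1/L), \]
and this is odd under $(\Lambda',\Lambda'')\mapsto(-\Lambda'',-\Lambda')$. For $L=\infty$, the equilibrium positions $\Lambda$ give a fixed critical point $(\Lambda,-\Lambda)$. Modulo overall translation, the kernel of the Hessian is spanned by the vector translating $\Lambda'$ and $\Lambda''$ in opposite directions. This vector is invariant, so the point is regular. By Lemma~\ref{lem_reg}, $\hat F$ has a regular critical point for large finite~$L$, at which all $\partial^2\hat F/\partial\Lambda_C^2$ are non-zero.

Now let $C$ range over the doubled set, and assign $n_C$ particles to~$C$, with $\bar a\in\bar C$ whenever $a\in C$. Choose local coordinates on~$\cS$ at the branch of each cluster, those for $\bar C$ being transported from $C$ by~$\iota$. Put $c_{12}=\eps^8$, and for $a\in C$ write
\[
\lambda_a=\eps^{-4}(\Lambda_C+\eps u_a),\qquad\sigma_a=\sigma_C(\Gamma)+\eps^3\delta_a,\qquad\sum_{a\in C}u_a=0.
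\]
Within a cluster, antisymmetry gives $K(\sigma_a,\sigma_b)=\eps^3\theta(\delta_a-\delta_b)+O(\eps^6)$. Between clusters, the terms linear in $u$ and the products $u_au_b$ sum to zero. Therefore
\[ \Wr=H(\Gamma)+\eps^4\hat F(\Gamma,\Lambda)+\eps^6\sum_CP_C+O(\eps^7), \]
where
\[
P_C=\frac12\sum_{a\in C}Q(\delta_a,\delta_a)+\sum_{\{a,b\}\subset C}\frac{\theta(\delta_a-\delta_b)}{u_a-u_b}+\beta_C\sum_{a\in C}u_a^2,
\qquad \beta_C=\frac1{2n_C}\frac{\partial^2\hat F}{\partial\Lambda_C^2}.
\]
Eliminating the $\delta_a$ turns $P_C$ into
\[
\beta_C\sum_au_a^2-\frac\gamma2\sum_a\Bigl(\sum_{b\neq a}\frac1{u_a-u_b}\Bigr)^2=\beta_C\sum_au_a^2-\gamma\sum_{\{a,b\}}\frac1{(u_a-u_b)^2}.
\]
Since $\beta_C\gamma\neq0$, a complex rescaling of $u$ makes this a non-zero multiple of $\sum u_a^2+\sum(u_a-u_b)^{-2}$. On a real chamber of the hyperplane $\sum u_a=0$, this function is proper and has positive definite Hessian. Its minimum gives a non-degenerate critical point of~$P_C$. Choosing mirror images for $C$ and~$\bar C$ gives a fixed non-degenerate, hence regular, critical point of $\sum P_C$. Apply Lemma~\ref{lem_scales}(2).
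\end{proof}

\subsection{Backgrounds close to the tree}\label{sec_tree}

Let $Y_T\subset Y$ be the locus where $z_{ij}=\tilde z_{ij}=0$ for all $ij\notin T$, and let $y^0_{ij}$ be the value of $y_{ij}$ there. By~\eqref{eq_flow}, $y^0$ equals $N_3$ or $N_4$ on an edge ending in a leaf. On the other edges of~$T$ it is
\[ y^0_{00}=N_3+N_4-N_3N_4\qquad\text{or}\qquad y^0_{0,\pm1}=N_3-\tfrac12(N_3-1)N_4, \]
according as $N_4$ is odd or even. These numbers are odd. So $y^0_E\neq0$ for every edge $E\in T$, and near $Y_T$ we can choose square roots with $\sqrt{y_E}\circ\iota=\sqrt{y_{-E}}$.

Write the diagonals of $x_{3k}$ and $x_{4k}$ as $A^k/t$ and $B^k/t$, where each of the four vectors $A^k,B^k$ has distinct entries. Fix $c_{13},c_{14},c_{23},c_{24}$ with $|c_{14}c_{24}/(c_{13}c_{23})|$ sufficiently small. Put $\omega_k=g_{k34}g_{k43}$ and $\rho_k=\sqrt{\omega_km_{k3}m_{k4}}$.

\begin{lemma}\label{lem_br} Near $Y_T$ and for small $t\neq0$, every edge $E=ij\in T$ carries two branches of each type~$k$, with the following properties.
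\begin{enumerate}
\item If $\alpha,\beta$ have different types and their edges share at least one vertex, then $K_{\alpha\beta}\neq0$.
\item The critical values satisfy $h^\pm_{E,k}\circ\iota=-h^\mp_{-E,k}$ and
\begin{align*}
h^+_{E,k}+h^-_{E,k}&=2t^{-1}(m_{k3}A^k_i+m_{k4}B^k_j)+O(t),\\
h^+_{E,k}-h^-_{E,k}&=4\rho_k\sqrt{y_E}\,(1-t^2R_{E,k})+O(t^3).
\end{align*}
The error terms are holomorphic in $t$ and in $(z,\tilde z,A,B)$. The function $R_{E,k}$ is holomorphic and independent of~$t$, and on~$Y_T$
\[
R_{E,k}=\frac{\omega_km_{k4}}{2m_{k3}}\sum_{i'\neq i}\frac{y^0_{i'j}}{(A^k_i-A^k_{i'})^2}+\frac{\omega_km_{k3}}{2m_{k4}}\sum_{j'\neq j}\frac{y^0_{ij'}}{(B^k_j-B^k_{j'})^2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof} Drop $k$ from the notation where possible. Put $\eta^3=\xi^3+A_i/t$ and $\eta^4=\xi^4+B_j/t$. Up to the constant $(m_3A_i+m_4B_j)/t$,
\[
U=wDv-m_3\eta^3-m_4\eta^4,\qquad D=\begin{pmatrix}x_{3k}+\xi^3&g_{k34}z_{34}\\ g_{k43}z_{43}&x_{4k}+\xi^4\end{pmatrix}.
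\]
The diagonal entries of $D$ at indices other than $i,j$ have exact order $1/t$. The off-diagonal entries are bounded. Those inside the two diagonal blocks vanish for $k=1$, and are $O(t)$ for $k=2$ by~\eqref{eq_mom}.

Write each component of $v,w$ at an index other than $i,j$ as $\sqrt t$ times a new variable. Then $U$ and $K$ are holomorphic in $\sqrt t$. At $t=0$, the function $U$ is the sum of a non-degenerate quadratic form in the new variables and
\[ \eta^3(w_iv_i-m_3)+\eta^4(w_jv_j-m_4)+g_{k34}z_{ij}\,w_iv_j+g_{k43}\tilde z_{ij}\,w_jv_i . \]
On the locus imposed by the multipliers $\eta$, with coordinate $s=w_iv_j$, this is $g_{k34}z_{ij}s+g_{k43}\tilde z_{ij}m_3m_4/s$. It has two non-degenerate critical points. At $t=0$, the interaction of two such states involves neither $\eta$ nor the new variables, and on this locus it is a non-zero multiple of $s/s'-s'/s$. So $\gamma\neq0$, and both points continue to branches for small~$t$.

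For branches of types $1$ and~$2$, the limit of $-K$ is $g_{123}g_{213}m_{13}m_{23}$ if the edges share only their vertex in~$I$. It is $g_{124}g_{214}m_{14}m_{24}$ if they share only their vertex in~$J$. For equal edges it is the sum of these two numbers and a multiple of $\sqrt{m_{13}m_{23}m_{14}m_{24}}$, whose coefficient is bounded in terms of the~$g$. By the choice of couplings the first summand dominates. This proves~(1).

For~(2), the symmetry follows from the oddness of~$U$. Eliminating the components at indices other than $i,j$ replaces $D$ by its $2\times2$ Schur complement~$D'$, which is holomorphic in~$t$. Up to the constant above, $h^\pm$ are the critical values of $-m_3\eta^3-m_4\eta^4$ on the curve $\det D'=0$.

Expand $D'$ as a sum over paths with ends in $\{i,j\}$. Each intermediate index contributes a factor $O(t)$, and so does each step within $I$ or within~$J$. The terms of order~$t$ come from the paths $i\to j'\to i$ and $j\to i'\to j$. They are diagonal and independent of~$\eta$, so they merely translate the curve $\eta^3\eta^4=\omega y_E$. They do not affect $h^+-h^-$. This gives the shape of both expansions.

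It remains to find the terms of order $t^2$ on $Y_T$. Paths $i\to j'\to i'\to j$ and their reverses do not occur, as $T$ has no cycles. If $i'j\in T$, then $j$ is the only common neighbour of $i$ and~$i'$, and~\eqref{eq_mom} gives
\[
(x_{32})_{ii'}\,z_{i'j}=\frac{-t\,y^0_{i'j}}{g_3(A^1_i-A^1_{i'})}\,z_{ij},\qquad
\tilde z_{i'j}\,(x_{32})_{i'i}=\frac{t\,y^0_{i'j}}{g_3(A^1_i-A^1_{i'})}\,\tilde z_{ij}.
\]
So the paths $i\to i'\to j$ and $j\to i'\to i$ make opposite relative changes of order $t^2$ to the two off-diagonal entries of~$D'$. The same holds for paths through~$j'$. The product of these entries is therefore $\omega y_E+O(t^3)$. Expanding the diagonal entries to second order, the curve becomes, after a translation,
\[ (\eta^3+b\eta^4)(\eta^4+a\eta^3)=\omega y_E+O(t^3), \]
where
\[ a=\omega t^2\sum_{i'\neq i}\frac{y^0_{i'j}}{(A_i-A_{i'})^2},\qquad b=\omega t^2\sum_{j'\neq j}\frac{y^0_{ij'}}{(B_j-B_{j'})^2}. \]
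The two critical values differ by $4\sqrt{\omega y_E(m_3-am_4)(m_4-bm_3)}+O(t^3)$. This is the stated formula.
\end{proof}

\subsection{Two infinite families}\label{sec_small}

\begin{theorem}\label{th_small} Let $M_1,M_2\geq1$, and let $c$ be generic. Then $\M_{N,c}$ has a generically smooth component of dimension~$1$ for $N=(2M_1,2M_2,1,1)$, and of dimension~$3$ for $N=(2M_1,2M_2,1,2)$.
\end{theorem}
\begin{proof} In both cases $T=I\times J$. In the first, $Y$ is a point. In the second, its coordinates are $B^k_1=-B^k_{-1}$ for $k=1,2$. Either way $\iota$ acts trivially on~$Y$, so every background is a regular critical point of every odd function.

By Lemma~\ref{lem_br}, some background has branches $\alpha,\beta$ of types $1,2$ with $K_{\alpha\beta}\neq0$. Put one cluster on each, with weights $M_1,M_2$ and relative position~$\Lambda$. Then $F=M_1M_2(K_{\alpha\beta}/\Lambda-2\Lambda)$, and its critical points are equilibria. Apply Proposition~\ref{prop_glue} and Corollary~\ref{cor_gen}.
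\end{proof}

\subsection{Large charges}\label{sec_large}

For larger $N_3,N_4$, the condition on $H$ in Proposition~\ref{prop_glue} is no longer empty. The plan is to meet both hypotheses of that proposition with complex weights, and then to pass to integers by Zariski density. Let $\cB$ be the set of $4|T|$ branches of Lemma~\ref{lem_br}.

\begin{lemma}\label{lem_bg} For any $M_1,M_2$, there are an $\iota$-fixed background $\Gamma_0$ to which Lemma~\ref{lem_br} applies, and complex numbers $(n_\alpha)_{\alpha\in\cB}$, such that the $n_\alpha$ of type $k$ add up to $M_k$ and $\Gamma_0$ is a regular critical point of $\sum n_\alpha(h_\alpha-h_\alpha\circ\iota)$.
\end{lemma}
\begin{proof} Take numbers $p_i=-p_{-i}$, $q_j=-q_{-j}$ and $\mu_{E,k}=\mu_{-E,k}$. For $E=ij\in T$ set
\[ n^\pm_{E,k}=\mu_{E,k}\pm\frac{(p_i+q_j)\sqrt{y_E^0}}{4\rho_kt^3}. \]
By Lemma~\ref{lem_br}(2), the function $f_t=t^3\sum n_\alpha h_\alpha$ is odd, so the function in the statement is $2t^{-3}f_t$. Moreover
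\[ f_t=f_0(z,\tilde z)+t^2f_1(z,\tilde z,A,B)+O(t^3),\qquad f_0=2\sum_{ij\in T}(p_i+q_j)\sqrt{y^0_{ij}}\sqrt{y_{ij}} . \]
By~\eqref{eq_flow}, the sum of $(p_i+q_j)y_{ij}$ over all of $I\times J$ is constant. So the origin is a critical point of~$f_0$, with quadratic part $-\sum_{ij\notin T}(p_i+q_j)z_{ij}\tilde z_{ij}$. This is non-degenerate for generic $p,q$, because $(0,0)$ is never an edge outside~$T$.

On $Y_T$, the function $f_1$ is the sum over $k=1,2$ of the linear form
\begin{equation}\label{eq_lin} 2\sum_{ij\in T}\mu_{ij,k}\,(m_{k3}A_i^k+m_{k4}B_j^k) \end{equation}
and of non-zero multiples of $\Psi(A^k)$ and $\Psi'(B^k)$, where
\[
\Psi(A)=\sum_{i<i'}\frac{\sum_jy^0_{ij}y^0_{i'j}(p_i+p_{i'}+2q_j)}{(A_i-A_{i'})^2},\qquad
\Psi'(B)=\sum_{j<j'}\frac{\sum_iy^0_{ij}y^0_{ij'}(q_j+q_{j'}+2p_i)}{(B_j-B_{j'})^2}.
\]
The fixed points are the vectors with $A_{-i}=-A_i$. The space $T^-$ consists of the vectors $u$ with $u_{-i}=u_i$ and sum zero.

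I claim that for generic $p,q$ and a generic fixed point, the Hessians of $\Psi$ and $\Psi'$ have no kernel on~$T^-$. This is a Zariski open condition, so it suffices to check it for $p_i=\sgn i$ and $q_j=\sgn j$. The argument is the same for both functions. Let $*$ be the index $0$ if it is present, and $1$ otherwise. Let $S$ be the set of positive indices other than~$*$. For either shape of~$T$, indices of opposite signs do not interact, and the terms involving $S$ are
\[ \psi=\kappa\sum_{i<i'\in S}(A_i-A_{i'})^{-2}+\kappa'\sum_{i\in S}(A_i-A_*)^{-2} \]
with constants $\kappa,\kappa'\neq0$. The $S\times S$ Hessian of $\psi$ is generically invertible. Indeed, for real $A_i$ the first sum contributes $\kappa$ times a positive semidefinite matrix whose kernel is the constants. As $A_*\to\infty$, the second contributes $6\kappa'A_*^{-4}({\rm Id}+o(1))$, which removes that kernel. If now $u\in T^-$ is annihilated by the full Hessian, the rows indexed by~$S$ give $u_i=u_*$ for $i\in S$. So $u$ is constant, hence zero. This proves the claim.

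Finally, taking row and column sums identifies functions on the edges of the tree~$T$ with pairs of functions on $I$ and~$J$ having equal totals. The identification commutes with changing the signs of the indices. Since $A^k$ and $B^k$ have sum zero, \eqref{eq_lin} depends on the row and column sums only modulo constants. Thus~\eqref{eq_lin} can be made any odd linear form, while also $2\sum_E\mu_{E,k}=M_k$. Choose it to cancel the differential of the other terms at a generic fixed point. That point is then a regular critical point of $f_1|_{Y_T}$, and Lemma~\ref{lem_scales}(2) completes the proof.
\end{proof}

\begin{lemma}\label{lem_eq} Let $\Gamma_0$ be an $\iota$-fixed background to which Lemma~\ref{lem_br} applies. Suppose that $e_1e_2\neq0$, and that complex numbers $(n_\alpha)_{\alpha\in\cB}$ satisfy $\sum e_\alpha n_\alpha=0$. Then there is an equilibrium with $2|\cB|-2$ clusters of each type, in which the clusters on the branch $\alpha$ have total weight~$n_\alpha$.
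\end{lemma}
\begin{proof} It is enough to treat the case where all $n_\alpha$ vanish. Given such an equilibrium, add $sn_\alpha$ to the weight of one cluster on each branch~$\alpha$. For small $s\neq0$ there is an equilibrium nearby. Multiplying the weights by $s^{-1}$ and the positions by $s^{-1/2}$ only rescales~$F$, and gives the required totals.

Join branches $\alpha,\beta$ of different types if $K_{\alpha\beta}\neq0$. By Lemma~\ref{lem_br}(1), the resulting graph on $\cB$ is connected. Start with two joined branches $\alpha,\beta$. Put clusters of weights $n,-n$ on $\alpha$ at $\lambda_1,\lambda_2$, and clusters of weights $n',-n'$ on $\beta$ at $\mu_1,\mu_2$. Then
\[ F=nn'K_{\alpha\beta}\,\Phi+e_\alpha n(\lambda_1-\lambda_2)+e_\beta n'(\mu_1-\mu_2),\qquad\Phi=\sum_{i,j=1}^2\frac{(-1)^{i+j}}{\lambda_i-\mu_j}. \]
At $(\lambda_1,\lambda_2,\mu_1,\mu_2)=(1+\sqrt3,1,\sqrt3,0)$, the gradient of $\Phi$ is $\frac{\sqrt3}2(-1,1,-1,1)$. So this point is critical for
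\[ n=2e_\beta/(\sqrt3K_{\alpha\beta}),\qquad n'=2e_\alpha/(\sqrt3K_{\alpha\beta}). \]
The Hessian of $\Phi$ is the Laplacian of a $4$-cycle with edge weights $2$, $2$ and $-2(1\pm\sqrt3)^{-3}$. Its reduced determinant is the product of the weights times the sum of their reciprocals, and that sum is $-9$. Its diagonal entries $2-2(1\pm\sqrt3)^{-3}$ are non-zero. Hence this is an equilibrium.

Now add the other branches one at a time. Let $\alpha$ be a new branch, joined to a branch $\beta$ already in use. Consider the field of the existing clusters,
\[ \varphi_\alpha(x)=e_\alpha x+\sum_C\frac{n_CK_{\alpha C}}{x-\Lambda_C}, \]
and define $\varphi_\beta$ likewise. At a cluster on~$\beta$, the function $\varphi_\alpha$ has a pole, whereas $\varphi_\beta$ has none because $K_{\beta\beta}=0$. So $r=-\varphi_\alpha'/\varphi_\beta'$ is not constant. Choose two generic points $x^0_\pm$, and put $r_\pm=r(x^0_\pm)$.

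For each sign, add a cluster on $\alpha$ of weight $\pm\eps^2$ at $x_\pm+\eps u_\pm$, and a cluster on $\beta$ of weight $\pm\eps^2r_\pm$ at~$x_\pm$. Subtract $\eps^2(r_+-r_-)$ from the weight of one old cluster on~$\beta$, so that all totals remain zero. Remove translations by fixing one old position. The new function is $F+\eps^2f_1+\eps^3f_2+O(\eps^4)$, where, up to a function of the old positions in $f_1$,
\[
f_1=\sum_\pm\pm\bigl(\varphi_\alpha(x_\pm)+r_\pm\varphi_\beta(x_\pm)\bigr),\qquad
f_2=\sum_\pm\Bigl(\pm\varphi_\alpha'(x_\pm)u_\pm+\frac{r_\pm K_{\alpha\beta}}{u_\pm}\Bigr).
\]
The point $(x^0_+,x^0_-)$ is critical for~$f_1$, with second derivatives $\mp\varphi_\beta'r'\neq0$. The function $f_2$ has non-degenerate critical points in $(u_+,u_-)$. So Lemma~\ref{lem_scales}(1) gives a non-degenerate critical point.

The second derivative in the position of an old cluster remains non-zero. For a new cluster, the interaction with its partner contributes a term of exact order~$\eps$, and everything else is $O(\eps^2)$. So the new configuration is an equilibrium, with two more clusters of each type.
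\end{proof}

\begin{theorem}\label{th_large} Let $N_3,N_4\geq1$ be not both even. There is a constant $n_0$ with the following property. If $N=(N_1,N_2,N_3,N_4)$ is primitive, $N_1,N_2\geq n_0$ are even, and $c$ is generic, then $\M_{N,c}$ has a generically smooth component of positive dimension. This dimension is $1$ if $N_3N_4$ is odd, and $3$ otherwise.
\end{theorem}
\begin{proof} Exchanging vertices if necessary, assume that $N_3$ is odd. Put $\nu=2|\cB|-2$. Consider weight vectors $n\in\C^\nu\times\C^\nu$ for $\nu$ clusters of each type. Let $M_1,M_2$ be the two total weights, and $(e_1,e_2)=(-2M_2,2M_1)$. Call $n$ \emph{admissible} if it is the weight vector of an equilibrium at some $\Gamma_0$ which is a regular critical point of the corresponding~$H$.

The derivatives of a non-degenerate critical value are rational functions of the background and the critical point. So the conditions on $\Gamma_0$, the branches, the weights and the positions are algebraic. By Chevalley's theorem, the admissible set is constructible. By Lemma~\ref{lem_reg} and the implicit function theorem, it is open in the classical topology. Hence it is Zariski open. Let its complement be defined by polynomials of degree at most~$d_0$.

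Fix integers $M_1,M_2\geq\nu(d_0+1)$. The weight vectors with these totals form an affine space, with the first $\nu-1$ weights of each type as coordinates. By Lemmas~\ref{lem_bg} and~\ref{lem_eq}, this space contains an admissible vector. So one of the defining polynomials is not identically zero on it, and therefore cannot vanish on the whole grid $\{1,\dots,d_0+1\}^{2\nu-2}$. At a point of the grid, the two remaining weights are also positive integers. Thus there is an admissible vector of positive integers with totals $M_1,M_2$. Proposition~\ref{prop_glue} and Corollary~\ref{cor_gen} prove the theorem, with $n_0=2\nu(d_0+1)$.
\end{proof}

\section{Consequences and open questions}\label{chap_cons}

\subsection{Corrections to the superpotential}

The model~\eqref{eq_W} is derived for small couplings, and one might hope that higher terms lift the flat directions. No odd correction does so. Let $W'$ be an odd $G$-invariant polynomial with no terms of degree below five. Multiply the fields by $\eps$ and the couplings by~$\eps^2$. Then $W+W'$ becomes $\eps^3(W+O(\eps^2))$, which is still odd. By Lemma~\ref{lem_reg}, for small $\eps$ its critical locus again has a smooth piece of dimension $1$ or~$3$. Quartic terms are excluded on grounds of symmetry in~\cite{cm1}.

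\subsection{Angular momentum and the index}

In the prescription of~\cite[(2.12)]{cgms2}, a component of dimension~$d$ contributes $\sum_pb_py^{p-d}$ to the spin character, where the $b_p$ are its Betti numbers. For $d>0$ this depends on~$y$. The components found here are not compact, however, since $\M_{N,c}$ is affine by Lemma~\ref{lem_simple}. The theorems concern classical vacua, and do not decide which normalizable quantum states these components carry. Nor do they contradict the index predicted by duality. They do show that, for these charges, the index cannot be defined as the number of classical vacua.

\subsection{Other charges}

If three or four of the $N_k$ are odd, Proposition~\ref{prop_excess} gives negative excess at every fixed point, and the involution forces no flat direction. This case includes the charges $(1,1,1,n)$, which explains why the earlier computations did not meet the phenomenon. It also includes all pairwise coprime charges. Whether the generic vacua are isolated for all such charges remains open.

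\end{document}
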